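# Reductions of multi-component NLS models and uniform stability of their soliton solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multi-component nonlinear Schrödinger equations (MNLS) on the **BD.I** symmetric spaces, with any number of components. We classify the reductions $p=Kq^*$ and determine which of them admit blow-up. For the Kulish–Sklyanin reduction we prove that the squared $L^2$ distance from a solution to the soliton solutions of degree at most $N$ is comparable to an integral of motion. Consequently these soliton solutions are stable for all times, with a Lipschitz constant that depends only on $N$. No condition is imposed on the eigenvalues, on the polarization vectors or on the size of the perturbation.

## 1. Introduction

For special values of the coupling constants, an elongated Bose–Einstein condensate with hyperfine spin $F=1$ or $F=2$ is governed by an integrable system with three or five components [1, 2]. After a linear change of variables these are the cases $n=3$ and $n=5$ of the Kulish–Sklyanin model (KSM) [3],

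$$iq_t+q_{xx}+2(q\cdot q^*)q-(q\cdot q)q^*=0,\qquad q(x,t)\in\mathbb C^n. \tag{1}$$

Here $y\cdot z=y^Tz$ and the star is entrywise conjugation. The model is associated with the symmetric space $SO(n+2)/(SO(n)\times SO(2))$ [4].

Gerdjikov [1] obtained several reductions of the underlying system by Mikhailov's method [5], and derived their one-soliton solutions by dressing [6, 7]. Tsuchida [8] later gave closed multisoliton formulas for (1). We determine all reductions $p=Kq^*$ (Theorem 1). For (1) we then characterize the solutions produced by dressing and show that they control all nearby solutions (Theorem 2).

The principal consequence is Theorem 3. Let $\mathcal S_N$ be the set of soliton solutions of (1) with at most $N$ eigenvalues, counted with multiplicity. For every $L^2$ solution $q$ and every $s\in\mathcal S_N$ there is $\tilde s\in\mathcal S_N$ such that

$$\sup_{t\in\mathbb R}\|q(t)-\tilde s(t)\|_{L^2}\le C_N\|q(0)-s(0)\|_{L^2}, \tag{2}$$

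and $C_N$ depends on $N$ alone.

For the scalar NLS, stability was proved by Bäcklund transformations in [9, 10]. The closest result is due to Koch and Tataru [11]. They prove the scalar version of (2) in $H^\alpha$, $\alpha>-1/2$, for small perturbations, with constants that are uniform when the eigenvalues lie in a compact subset of the upper half-plane. For the two-component Manakov system, Ling and Su [12] prove stability of $N$-solitons in $H^N$. Huang, Ling and Su [13] prove asymptotic stability for that system, for weighted data with generic spectrum. We know of no multisoliton stability theorem for (1) with $n\ge3$. Estimate (2) covers all $n$, and also the Manakov system. Even for $n=1$ it removes the compactness and smallness assumptions from the $L^2$ case of [11].

From [9–11] we take the plan of removing the solitons and restoring them on a zero background. The use of a conserved deficit goes back to [11, 14]. The new ingredient is a scale-dependent algebra norm, in which dressing steps of very different amplitudes can be estimated together.

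## 2. The MNLS of BD.I type and their Lax pair

We choose the basis in which the matrix $s_0$ of [1] is the identity. The unreduced system is

$$\begin{aligned} iq_t+q_{xx}+2(q\cdot p)q-(q\cdot q)p&=0,\\ -ip_t+p_{xx}+2(q\cdot p)p-(p\cdot p)q&=0.\end{aligned} \tag{3}$$

It is the compatibility condition of

$$\psi_x=iU\psi,\qquad \psi_t=iV\psi,\qquad U=Q-\lambda J,\qquad V=V_0+\lambda U, \tag{4}$$

where $V_0=i[J,Q_x]+\frac12[[J,Q],Q]$, $J=\operatorname{diag}(1,0,\dots,0,-1)$ and

$$Q=\begin{pmatrix}0&q^T&0\\ p&0&q\\ 0&p^T&0\end{pmatrix},\qquad S=\begin{pmatrix}0&0&1\\0&-1_n&0\\1&0&0\end{pmatrix}.$$

The matrices $U,V$ belong to the Lie algebra of $G=\{g:g^TSg=S\}$. Hence the form $(\zeta,\xi)=\zeta^TS\xi$ is constant on solutions of (4). A vector with $(\zeta,\zeta)=0$ is called *isotropic*.

Except in Section 4 we put $p=q^*$. Then $Q$ and $V_0$ are Hermitian and $(V_0)_{11}=|q|^2$. Matrices carry the operator norm, so that $|q|\le|Q|\le2|q|$. The symbol $\|\cdot\|$ denotes the $L^2$ norm in $x$. Constants $C$ are absolute and constants $C_N$ depend only on $N$; both may change from line to line.

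We use the standard Cauchy theory [15], which applies to any one-dimensional Schrödinger system with a cubic polynomial nonlinearity in $q,q^*$. It gives local well-posedness in $L^2$, with a time of existence controlled by $\|q\|$, and persistence of the Schwartz class. Since (1) conserves $\|q\|$, its solutions are global. The word *solution* means Schwartz solution, except in Theorem 3.

## 3. The direct scattering problem

### 3.1 The Jost solution

Let $\eta=\operatorname{Im}\lambda>0$ and let $W$ be any Schwartz matrix function. The equation $\psi_x=i(W-\lambda J)\psi$ has a unique solution $\phi$ with $e^{i\lambda x}\phi\to e_1$ as $x\to-\infty$. At the other end,

$$e^{i\lambda x}\phi\to a(\lambda;W)\,e_1,\qquad x\to+\infty .$$

The Volterra series shows that $a$ is holomorphic in $\lambda\in\mathbb C_+$ and in $W$. For a solution $q$ we write $a_q(\lambda)=a(\lambda;Q)$. This is the coefficient $m_1^+$ of [1], and it does not depend on $t$. We call its zeros the *eigenvalues* of $q$.

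Near each end of the line, Levinson's theorem [16] provides a fundamental matrix $(1+o(1))e^{-i\lambda Jx}$. For Schwartz potentials the remainder decreases rapidly with all its derivatives. So every solution $\zeta\ne0$ has two exponents $\tau_\pm\in\{-1,0,1\}$ with the following property: as $x\to\pm\infty$, the vector $e^{i\lambda\tau_\pm x}\zeta$ tends rapidly to an eigenvector of $J$ with eigenvalue $\tau_\pm$. In particular,

$$|\zeta|\asymp e^{\tau_\pm\eta x},\qquad x\to\pm\infty. \tag{5}$$

The solutions with $\tau_-=1$ are the multiples of $\phi$. Moreover, $\tau_+(\phi)=1$ if and only if $a(\lambda)\neq0$.

### 3.2 An analytic solution for small potentials

Decompose a matrix as $F=\sum_{k=-2}^2F_k$ with $[J,F_k]=kF_k$. Averaging over conjugations by $e^{i\theta J}$ gives $|F_k|\le|F|$. Put $\sigma F=e^{i\pi J}Fe^{-i\pi J}$, so that $\sigma Q=-Q$. For $\eta>0$ define

$$\|f\|_{(\eta)}=\|f\|_\infty+\eta^{1/2}\|f-\sigma f\|,\qquad [F]_\eta=\eta^{-1/2}\|F\|+\|F+\sigma F\|_{L^1}.$$

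The identities

$$fg-\sigma(fg)=(f-\sigma f)g+\sigma f\,(g-\sigma g),\qquad Ff+\sigma(Ff)=(F+\sigma F)f-\sigma F\,(f-\sigma f),$$

together with the analogue of the second one for $fF$, give

$$\|fg\|_{(\eta)}\le\|f\|_{(\eta)}\|g\|_{(\eta)},\qquad [Ff]_\eta,\ [fF]_\eta\le[F]_\eta\|f\|_{(\eta)}. \tag{6}$$

The norm $\|\cdot\|_{(\eta)}$ is invariant under $f\mapsto f^\dagger$ and $f\mapsto Sf^TS$. For any $\nu>0$,

$$\|f\|_{(\eta)}\le(1+\eta/\nu)^{1/2}\|f\|_{(\nu)}. \tag{7}$$

**Lemma 1.** *There is an absolute $\varepsilon_0>0$ with the following property. If $\eta=\operatorname{Im}\lambda>0$ and $[W]_\eta\le\varepsilon_0$, then*

$$m_x=iWm-i\lambda[J,m] \tag{8}$$

*has a unique bounded solution with $m\to1$ as $x\to-\infty$, and*

$$\|m-1\|_{(\eta)}+|a(\lambda;W)-1|\le C[W]_\eta .$$

*Suppose that $W=Q(\cdot,t)$ for a solution $q$, and that $\eta>4\|q\|^2/\varepsilon_0^2$. Then $m$ is holomorphic in $\lambda$ and takes values in $G$, and $me^{-i(\lambda x+\lambda^2t)J}$ solves both equations (4).*

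*Proof.* The problem is equivalent to $m=1+\mathcal I(Wm)$, where

$$(\mathcal IF)_k(x)=i\int_{x_k}^xe^{-i\lambda k(x-y)}F_k(y)\,dy .$$

Here $x_k=-\infty$ for $k\le0$ and $x_k=+\infty$ for $k>0$. The kernel has modulus $e^{-\eta|k||x-y|}$.

For $k=\pm1$ the component $(\mathcal IF)_k$ is bounded by $\eta^{-1/2}\|F\|$ in $L^\infty$ and by $\eta^{-1}\|F\|$ in $L^2$. For even $k$ it is bounded in $L^\infty$ by $\|F+\sigma F\|_{L^1}$. Thus $\|\mathcal IF\|_{(\eta)}\le C[F]_\eta$. By (6) the Neumann series converges and gives the estimate for $m$. The first column of $m$ is $e^{i\lambda x}\phi$, which gives the estimate for $a$.

For $W=Q$ we have $[Q]_\eta\le2\|q\|\eta^{-1/2}$, and the series is holomorphic in $\lambda$. The matrix $h=Sm^TSm$ satisfies $h_x=-i\lambda[J,h]$, is bounded, and tends to $1$ at $-\infty$. Hence $h=1$.

Differentiating the integral equation shows that $m_t$ is bounded and vanishes at $-\infty$. The same is then true of

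$$X=m_t-i(V_0+\lambda Q)m+i\lambda^2[J,m].$$

By compatibility of (4), $X$ solves (8). Uniqueness applied to $m+X$ gives $X=0$, which is the required $t$-equation. ∎

## 4. Reductions and blow-up

Call an invertible matrix $K$ *admissible* if, for $p=Kq^*$, the second equation in (3) is $K$ times the conjugate of the first. The substitutions $q=Tq'$, $p=(T^T)^{-1}p'$ preserve (3) whenever $T$ is a nonzero multiple of a complex orthogonal matrix. They replace $K$ by $T^TKT^*$, and we call two such matrices *equivalent*.

**Theorem 1.** *Every admissible $K$ is equivalent to exactly one of*

$$K^{(k)}=\operatorname{diag}(1_k,-1_{n-k})\quad(0\le k\le n),\qquad K^{\rm a}=i\begin{pmatrix}0&1_{n/2}\\-1_{n/2}&0\end{pmatrix}\quad(n\text{ even}).$$

*For $K^{(0)}$, $K^{(n)}$ and $K^{\rm a}$ all solutions are global. For $K^{(k)}$ with $0<k<n$ there are solutions with $\|q(t)\|\to\infty$ in finite time, whose data are arbitrarily small in any given Sobolev norm.*

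*Proof.* Treat $q$ and $y=q^*$ as independent variables. Admissibility is the identity

$$2\big(q\cdot(K^\dagger-K)y\big)Ky=(y\cdot y)KK^*q-(Ky\cdot Ky)q .$$

For $n=1$ it says that $K$ is real. Let $n\ge2$ and $y\cdot y=0$. As a linear map of $q$, the left side has rank at most one and the right side is scalar, so both vanish. Such vectors $y$ span $\mathbb C^n$, whence $K^\dagger=K$. The identity now reduces to $K^TK=\rho1$, and conjugation shows that $\rho$ is real. Conversely, these two conditions imply admissibility.

By scaling take $\rho=\pm1$. Since $K^*=\rho K^{-1}$, the Hermitian matrix $(K^2)^{-1/4}$ is orthogonal. Taking it as $T^*$ we arrange that $K^2=1$, and then $K^*=\rho K$. Thus $K$ is a real symmetric involution if $\rho=1$, and $i$ times a real orthogonal complex structure if $\rho=-1$. A real orthogonal $T$ brings it to the stated form. The sign of $\rho$ and the signature of $K$ distinguish the classes.

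Next,

$$\frac{d}{dt}\|q\|^2=2\operatorname{Im}\int(q\cdot q)(q^*\cdot Kq^*)\,dx .$$

This vanishes for $K=\pm1$ and for antisymmetric $K$, so in these cases solutions are global.

For $0<k<n$ keep only $q_1$ and $q_n$, and put $\alpha,\beta=(q_1\pm iq_n)/\sqrt2$. As observed in [8], the equations become the unreduced scalar system

$$i\alpha_t+\alpha_{xx}+2\alpha^2\beta^*=0,\qquad i\beta_t+\beta_{xx}+2\beta^2\alpha^*=0 .$$

For $\kappa>0$ it has the known singular soliton (cf. [17])

$$\alpha=\frac{3\kappa e^{2\kappa x+4i\kappa^2t}}{1+e^{3\kappa x+3i\kappa^2t}},\qquad \beta^*=\frac{3\kappa e^{\kappa x-i\kappa^2t}}{1+e^{3\kappa x+3i\kappa^2t}} .$$

This is a Schwartz solution for $|t|<\pi/(3\kappa^2)$, and it develops a pole at $x=0$ at the end of that interval. Its data have size $O(\kappa^{1/2})$ in every Sobolev space as $\kappa\to0$. ∎

The list corresponds to the classical real forms $so(k+2,n-k)$ and $so^*(n+2)$. The four families a)–d) of [1] all have $\rho=1$, so only their signatures matter. The class $K^{\rm a}$ does not occur there. It shows that an indefinite kinetic term does not by itself cause blow-up.

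For $0<k<n$ even the zero solution is unstable, so (2) fails. From now on $K=1$.

## 5. The dressing method and soliton solutions

### 5.1 One dressing step

Fix $\lambda_1\in\mathbb C_+$ and put

$$\nu=\operatorname{Im}\lambda_1,\qquad c(\lambda)=\frac{\lambda-\lambda_1}{\lambda-\lambda_1^*}.$$

An isotropic vector $\zeta\neq0$ defines three mutually orthogonal projectors,

$$P_\zeta=\zeta\zeta^\dagger/|\zeta|^2,\qquad \bar P_\zeta=SP_\zeta^TS,\qquad P^0_\zeta=1-P_\zeta-\bar P_\zeta .$$

The dressing factor of [1, 6, 7] is

$$u_\zeta=cP_\zeta+P^0_\zeta+c^{-1}\bar P_\zeta\in G .$$

We write $Y_\zeta=P_\zeta-\bar P_\zeta$. The next lemma is the usual mechanism behind the dressing action (cf. [18]).

**Lemma 2.** *Let $g(\lambda)\in G$ be holomorphic near $\lambda_1$, let $\xi\ne0$ be isotropic, and put $\zeta=g(\lambda_1)\xi$. Then $u_\zeta\,g\,u_\xi^{-1}$ is holomorphic at $\lambda_1$.*

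*Proof.* The possibly singular terms are $c^{-2}\bar P_\zeta gP_\xi$ and $c^{-1}(\bar P_\zeta gP_\xi^0+P^0_\zeta gP_\xi)$. The first is regular because

$$(\zeta,g\xi)=-\tfrac12(g\xi-\zeta,g\xi-\zeta)=O\big((\lambda-\lambda_1)^2\big).$$

The second is regular because $P_\zeta^0\zeta=0$ and $\zeta^TSg(\lambda_1)P_\xi^0=\xi^TSP^0_\xi=0$. ∎

Let $q$ be a solution of (1), and let $\zeta(x,t)\ne0$ be an isotropic solution of (4) at $\lambda_1$. The *dressing step* defined by $\zeta$ is

$$\tilde Q=Q-2i\nu[J,Y_\zeta]. \tag{9}$$

Its *degree* is $d=\tau_+(\zeta)-\tau_-(\zeta)$.

**Lemma 3.** *The matrix $\tilde Q$ is the potential of a solution $\tilde q$, and $u_\zeta$ maps solutions of (4) for $q$ to solutions of (4) for $\tilde q$. Moreover,*

$$a_{\tilde q}=c^{\,d}a_q,\qquad \|\tilde q\|^2=\|q\|^2+2\nu d. \tag{10}$$

*The inverse of the step is a step at $\lambda_1$ of degree $-d$.*

*Proof.* Write $u=u_\zeta$ and $Y=Y_\zeta$. By Section 3.1, $P_\zeta(x,0)$ tends rapidly to limits $P_\pm$ with $JP_\pm=\tau_\pm P_\pm$. The matrix that carries $\zeta(x,0)$ to $\zeta(x,t)$ differs from $e^{-i\lambda_1^2tJ}$ by a Schwartz function of $x$, smooth in $t$. Therefore $P_\pm$ and $\tau_\pm$ do not depend on $t$, and $[J,Y]$ and $Y_x$ are Schwartz functions, smooth in $t$. Since $Y$ is Hermitian and $SY$ is antisymmetric, $\tilde Q$ has the required form.

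Let $\Phi$ be the fundamental solution of (4) with $\Phi(0,0)=1$, and put $\tilde\Phi=u\,\Phi\,u(0,0)^{-1}$. By Lemma 2, $\tilde\Phi$ is regular at $\lambda_1$. By the symmetry $\tilde\Phi(\lambda^*)^\dagger=\tilde\Phi(\lambda)^{-1}$, it is regular at $\lambda_1^*$. Thus $\tilde U=-i\tilde\Phi_x\tilde\Phi^{-1}$ and $\tilde V=-i\tilde\Phi_t\tilde\Phi^{-1}$ are entire in $\lambda$. They are also rational, and the expansion $u=1-2i\nu Y/\lambda+O(\lambda^{-2})$ gives

$$\tilde U=\tilde Q-\lambda J,\qquad \tilde V=\tilde V_0+\lambda\tilde U,\qquad \tilde V_0=V_0+2\nu Y_x .$$

Compatibility determines $\tilde V_0$ from $\tilde Q$ up to a term independent of $x$, and this term vanishes by decay. So $\tilde V_0$ has the form stated after (4), and $\tilde q$ solves (1).

The $(1,1)$ entry of the last formula reads $|\tilde q|^2=|q|^2+2\nu\,\partial_xY_{11}$. We have $Y_{11}(\pm\infty)=\tau_\pm$ and $u(\pm\infty)e_1=c^{\tau_\pm}e_1$. These give (10).

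Finally, multiply $\tilde\Phi\,u(0,0)=u\Phi$ by $c$ and set $\lambda=\lambda_1$. The result is $\tilde\Phi(\lambda_1)\bar P_\zeta(0,0)=\bar P_\zeta\Phi(\lambda_1)$. Hence the range of $\bar P_\zeta$ is spanned by a solution of the new Lax pair. Its dressing factor is $u^{-1}$. ∎

### 5.2 Removing and adding eigenvalues

A *soliton solution* is a solution obtained from $0$ by finitely many steps. Its *degree* is the sum of the degrees of these steps. By (10), this is the number of zeros of its coefficient $a$. The set $\mathcal S_N$ consists of the soliton solutions of degree at most $N$, including $0$. The generic one-soliton of [1] has degree 2.

A *spectral list* of $q$ is a finite list $\Lambda$ of zeros of $a_q$, possibly empty, in which each listed point occurs as often as its order. Put

$$B_\Lambda(\lambda)=\prod_{z\in\Lambda}\frac{\lambda-z}{\lambda-z^*},\qquad D(q,\Lambda)=\|q\|^2-2\sum_{z\in\Lambda}\operatorname{Im}z .$$

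The *deficit* $D$ is an integral of motion.

An *ordered chain* is a sequence of steps $q_0\to\dots\to q_k$, at points $\lambda_j$ and with degrees $d_j\in\{1,2\}$, such that the numbers $\nu_j=\operatorname{Im}\lambda_j$ are nondecreasing. We call the pairs $(\lambda_j,d_j)$ its *data*, and write $c_j$ for the function $c$ at $\lambda_j$.

**Lemma 4.** *Let $\Lambda$ be a spectral list of $q$ with at most $N$ entries. Then $q$ is the end of an ordered chain with $k\le N$, $\prod c_j^{d_j}=B_\Lambda$ and $\|q_0\|^2=D(q,\Lambda)$. In particular $D\ge0$, with equality exactly when $q$ is a soliton solution with $a_q=B_\Lambda$.*

*Proof.* The Jost solution $\phi$ is isotropic, since $(\phi,\phi)$ is constant and vanishes at $-\infty$. At a zero of $a_q$ it has $\tau_-=1$ and $\tau_+\le0$. The step with $\zeta(x,0)=\phi(x,0)$ therefore has degree $-1$ or $-2$, and by (10) it lowers the order of that zero.

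Remove the points of $\Lambda$ in this way, in order of decreasing imaginary part. Then reverse the steps by Lemma 3. The remaining assertions follow from (10). ∎

Thus dressing produces every solution that attains the smallest possible norm for its eigenvalues. Also, every soliton solution is the end of an ordered chain that starts at $0$.

**Lemma 5.** *For the data of any ordered chain there is a soliton solution with $a=\prod c_j^{d_j}$.*

*Proof.* At a given point of $\mathbb C_+$, the solutions with $\tau_+\le0$ form a hyperplane (together with $0$), and so do those with $\tau_-\ge0$. The isotropic cone is an irreducible quadric and is not covered by two hyperplanes. So a step of degree 2 always exists.

Suppose $n\ge2$ and $a\ne0$ at that point. The bounded solutions form a space of dimension at least $n$, which contains an isotropic $w\ne0$. Since $\phi$ is unbounded, $w$ is not a multiple of $\phi$, and so $\tau_-(w)=0$. Also $(w,\phi)=0$, as one sees at $-\infty$. Hence $\phi+w$ is isotropic and defines a step of degree 1.

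Starting from $0$, treat the distinct points in turn. At each, make one step of degree 1 if the required order is odd, and then steps of degree 2. For $n=1$ all orders are even, because $\ker J$ contains no isotropic line and so $\tau_\pm\ne0$. ∎

### 5.3 Comparison of two chains

Let $\mathcal O(\lambda_1)$ be the closed disc $|c(\lambda)|\le1/2$. It has radius $4\nu/3$, and $\nu/3\le\operatorname{Im}\lambda\le3\nu$ on it.

For $\lambda\in\mathbb C_+$ outside the interior of this disc, and $\eta=\operatorname{Im}\lambda$, we have $|c-1|+|c^{-1}-1|\le6\nu/(\nu+\eta)$. By (7), for such $\lambda$,

$$\|u_\zeta^{\pm1}\|_{(\eta)}\le1+6\|P_\zeta\|_{(\nu)},\qquad \eta^{1/2}\|u_\zeta-u_\xi\|_{(\eta)}\le6\nu^{1/2}\|P_\zeta-P_\xi\|_{(\nu)} . \tag{11}$$

These bounds involve neither $\operatorname{Re}\lambda_1$ nor the ratio $\eta/\nu$.

Now consider an ordered chain $0=r_0\to\dots\to r_k$ with $k\le N$, potentials $R_j$ and vectors $\xi_j$. By (10) and the ordering, $\|r_{j-1}\|^2\le\|r_j\|^2\le4N\nu_j$.

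If $Y_{\pm2}=0$, conjugation by $e^{i\pi J/2}$ shows that

$$|Y-\sigma Y|=2\,|[J,Y]| . \tag{12}$$

So (9) gives

$$\nu_j\|Y_{\xi_j}-\sigma Y_{\xi_j}\|=\|R_j-R_{j-1}\|\le8(N\nu_j)^{1/2}.$$

Since $P=(Y+Y^2)/2$, it follows from (6) that

$$\|P_{\xi_j}\|_{(\nu_j)}\le C_N\qquad\text{for all }t. \tag{13}$$

**Proposition 1.** *There are constants $A_N,C_N$ with the following property. Let $q_0$ be a solution with $\|q_0\|=\varepsilon$. Fix ordered data $(\lambda_j,d_j)_{j\le k}$ with $k\le N$ and $\nu_1\ge A_N\varepsilon^2$. To each chain $q_0\to\dots\to q_k$ with these data there corresponds a chain $0\to r_1\to\dots\to r_k$ with the same data, and conversely, such that*

$$\sup_t\|q_k(t)-r_k(t)\|\le C_N\varepsilon .$$

*Proof.* Let $H=\{\operatorname{Im}\lambda>\nu_1/4\}$. This half-plane contains all the discs $\mathcal O(\lambda_j)$. We construct functions $g_j(x,t,\lambda)\in G$, holomorphic in $H$, that map solutions of (4) for $r_j$ to solutions of (4) for $q_j$ and satisfy

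$$\gamma_j:=\sup_{t\in\mathbb R,\ \lambda\in H}\eta^{1/2}\|g_j-1\|_{(\eta)}\le C_N\varepsilon,\qquad \eta=\operatorname{Im}\lambda. \tag{14}$$

The constants in (14) will not depend on $A_N$, which is chosen last. For $g_0$ take the function $m$ of Lemma 1.

*The correspondence.* Suppose $g_{j-1}$ is given. Put $h=g_{j-1}(\lambda_j)$ and $\nu=\nu_j$. Relate the vector $\zeta$ of the step $q_{j-1}\to q_j$ to the vector $\xi$ of the step $r_{j-1}\to r_j$ by

$$\zeta=h\xi .$$

Either vector determines the other. Both $h$ and $h^{-1}=Sh^TS$ are bounded in $x$, so by (5) the two steps have the same degree. Define

$$g_j=u_\zeta\,g_{j-1}\,u_\xi^{-1}.$$

By Lemmas 2 and 3 this function is holomorphic in $H$ and intertwines the new Lax pairs.

*The projectors.* For $A_N$ large, $\|h-1\|_{(\nu)}\le\gamma_{j-1}\nu^{-1/2}\le1/2$. Then the scalar $\theta=|h\xi|^2/|\xi|^2$ is at least $1/4$, and

$$P_\zeta-P_\xi=\theta^{-1}\big(hP_\xi h^\dagger-P_\xi h^\dagger hP_\xi\big).$$

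The bracket vanishes for $h=1$. Expanding it in $h-1$ and using (6) and (13), we obtain

$$\nu^{1/2}\|P_\zeta-P_\xi\|_{(\nu)}\le C_N\gamma_{j-1}. \tag{15}$$

In particular $\|P_\zeta\|_{(\nu)}\le C_N$.

*The bound for $g_j$.* Write

$$g_j-1=u_\zeta(g_{j-1}-1)u_\xi^{-1}+(u_\zeta-u_\xi)u_\xi^{-1}.$$

For $\lambda\in H$ outside the interior of $\mathcal O(\lambda_j)$, the estimates (6), (11) and (15) give

$$\eta^{1/2}\|g_j-1\|_{(\eta)}\le C_N\gamma_{j-1}.$$

Inside the disc, represent $g_j-1$ by the Poisson integral of its boundary values and apply Minkowski's inequality. On the disc all the norms $\eta^{1/2}\|\cdot\|_{(\eta)}$ agree with $\nu^{1/2}\|\cdot\|_{(\nu)}$ up to a factor 3. Hence $\gamma_j\le C_N\gamma_{j-1}$, which proves (14).

*The potentials.* By (9), (12) and (15),

$$\|(Q_j-R_j)-(Q_{j-1}-R_{j-1})\|=2\nu\|[J,Y_\zeta-Y_\xi]\|\le2\nu^{1/2}\|P_\zeta-P_\xi\|_{(\nu)}\le C_N\varepsilon .$$

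Summing over $j$ and using $\|Q_0\|\le2\varepsilon$ completes the proof. ∎

## 6. Stability of the soliton solutions

**Theorem 2.** *For each $N$ there is a constant $C_N$ such that the following holds for all $n\ge1$ and all solutions $q$ of (1).*

*(a) If $\Lambda$ is a spectral list of $q$ with at most $N$ entries, there is a soliton solution $s$ with $a_s=B_\Lambda$ and*

$$\sup_t\|q(t)-s(t)\|^2\le C_N\,D(q,\Lambda).$$

*(b) If $s\in\mathcal S_N$, then $q$ has a spectral list $\Lambda$ with at most $N$ entries such that*

$$D(q,\Lambda)\le C_N\|q(0)-s(0)\|^2 .$$

*Its entries lie in the union of the discs $\mathcal O(\lambda)$ taken over the eigenvalues $\lambda$ of $s$.*

Let $\Delta_N(q)$ be the infimum of $D(q,\Lambda)$ over spectral lists with at most $N$ entries. The theorem gives the two-sided estimate

$$C_N^{-1}\Delta_N(q)\le\inf_{s\in\mathcal S_N}\|q(0)-s(0)\|^2\le\inf_{s\in\mathcal S_N}\sup_t\|q(t)-s(t)\|^2\le C_N\Delta_N(q).$$

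*Proof of (a).* Take the chain $q_0\to\dots\to q_k=q$ of Lemma 4. Put $M_j=\|q_j\|^2$, so that $M_0=D(q,\Lambda)$.

Let $l\ge0$ be the first index for which either $l=k$ or $\nu_{l+1}\ge A_NM_l$. For $1\le j\le l$ we have $M_j\le M_{j-1}+4\nu_j\le(1+4A_N)M_{j-1}$. Hence

$$M_l\le(1+4A_N)^NM_0 .$$

Proposition 1, applied to $q_l\to\dots\to q_k$, gives a soliton solution $s'$ with data $(\lambda_j,d_j)_{j>l}$ and

$$\sup_t\|q-s'\|^2\le C_NM_l .$$

If $l=k$, we take $s'=0$.

It remains to restore the first $l$ steps. Lemma 5 provides a soliton solution $r$ with $a_r=\prod_{j\le l}c_j^{d_j}$. By (10), $\|r\|^2=M_l-M_0\le M_l$. The converse part of Proposition 1 transfers the chain of $s'$ to a chain starting at $r$. Its end $s$ is a soliton solution with $a_s=B_\Lambda$ and $\sup_t\|s-s'\|^2\le C_NM_l$. ∎

*Proof of (b).* Let $\delta=\|q(0)-s(0)\|$. If $\delta=0$ then $q=s$, so assume $\delta>0$. All functions below are taken at $t=0$.

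*Step 1: discarding the small solitons.* Write $s$ as the end of an ordered chain $0=r_0\to\dots\to r_k$, and put $M_j=\delta^2+\|r_j\|^2$. Let $A\ge A_N$ be a constant to be fixed later. Let $l$ be the first index for which either $l=k$ or $\nu_{l+1}\ge AM_l$. As before, $M_l\le(1+4A)^N\delta^2$.

Proposition 1, applied to $r_l\to\dots\to r_k$, gives a soliton solution $s'$ with data $(\lambda_j,d_j)_{j>l}$ such that

$$\|q-s'\|\le\delta':=C_N'M_l^{1/2},\qquad \nu_j\ge A\,(\delta'/C_N')^2\quad(j>l). \tag{16}$$

The constant $C_N'$ does not depend on $A$. It suffices to find a list with $D\le C_N\delta'^2$. If $l=k$, then $s'=0$ and the empty list will do. Assume $l<k$.

*Step 2: perturbation of $a$.* Let $R$ be the potential of $s'$. Put $E=(Q-R)/\delta'$ and $W_z=R+zE$ for $z\in\mathbb C$. Let $\mathcal U$ be the product of the dressing factors that lead from $0$ to $s'$.

Take $\lambda\in\mathbb C_+$ outside the interiors of the discs $\mathcal O(\lambda_j)$, $j>l$, and put $\eta=\operatorname{Im}\lambda$. By (11) and (13), $\|\mathcal U^{\pm1}\|_{(\eta)}\le C_N$.

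The substitution $\psi=\mathcal U\hat\psi$ replaces the potential $W_z$ by $z\,\mathcal U^{-1}E\,\mathcal U$. Comparing the limits at $\pm\infty$, we find

$$f_z(\lambda):=\frac{a(\lambda;W_z)}{a(\lambda;W_0)}=a(\lambda;z\,\mathcal U^{-1}E\,\mathcal U).$$

Since $\sigma E=-E$ and $\|E\|\le2$, (6) gives $[\mathcal U^{-1}E\,\mathcal U]_\eta\le C_N\eta^{-1/2}$. By Lemma 1 there is $b_N>0$, independent of $A$, such that

$$|f_z(\lambda)-1|\le\tfrac12\qquad\text{for }|z|\le b_N\eta^{1/2}. \tag{17}$$

*Step 3: clusters of eigenvalues.* Let $\Omega$ be a connected component of the union of these discs. Let $\nu_\Omega$ be the least $\nu_j$ among the discs that form it. For two intersecting discs the ratio of the numbers $\nu_j$ is at most 9. So $\partial\Omega$ has length at most $C_N\nu_\Omega$, and $\operatorname{Im}\lambda\ge\nu_\Omega/3$ on it.

Put $\varrho_\Omega=b_N(\nu_\Omega/3)^{1/2}$. By (17) and Rouché's theorem, the number of zeros of $a(\cdot\,;W_z)$ in $\Omega$ is constant for $|z|\le\varrho_\Omega$. Their sum $Z_\Omega(z)$ satisfies

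$$Z_\Omega(z)-Z_\Omega(0)=-\frac1{2\pi i}\oint_{\partial\Omega}\log f_z(\lambda)\,d\lambda .$$

The right side is holomorphic in $z$ and bounded by $C_N\nu_\Omega$. Cauchy's estimate therefore gives

$$|Z_\Omega''(z)|\le C_N\qquad\text{for }|z|\le\varrho_\Omega/2,$$

whatever the size of $\nu_\Omega$. Using (16), fix $A$, depending only on $N$, so that $\delta'\le\varrho_\Omega/2$ for every $\Omega$.

*Step 4: the deficit.* For real $z\in[-\delta',\delta']$ the matrix $W_z$ is the potential of the Schwartz function $s'+z(q-s')/\delta'$. Its eigenvalues in $\bigcup\Omega$ form a spectral list with at most $N$ entries. The deficit of this list is

$$F(z)=\big\|s'+z(q-s')/\delta'\big\|^2-2\sum_\Omega\operatorname{Im}Z_\Omega(z).$$

By Lemma 4, $F\ge0$ and $F(0)=0$, so $F'(0)=0$. Since $|F''|\le C_N$, we conclude that $F(\delta')\le C_N\delta'^2$. At $z=\delta'$ the potential is $Q$. ∎

**Theorem 3.** *For every $n\ge1$, every $L^2$ solution $q$ of (1) and every $s\in\mathcal S_N$, there is $\tilde s\in\mathcal S_N$ for which (2) holds.*

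*Proof.* For Schwartz solutions, apply Theorem 2(b) and then Theorem 2(a).

In general, let $\delta=\|q(0)-s(0)\|$, which we may assume positive. Choose Schwartz solutions $q^{(i)}$ with $q^{(i)}(0)\to q(0)$ in $L^2$ and $\|q^{(i)}(0)-s(0)\|\le2\delta$. We obtain $s^{(i)}\in\mathcal S_N$ with

$$\sup_t\|q^{(i)}-s^{(i)}\|\le C_N\delta .$$

By Theorem 2(b), their eigenvalues lie in a fixed compact subset of $\mathbb C_+$.

Write each $s^{(i)}$ as the end of an ordered chain from $0$. Pass to a subsequence along which the length $k$ and the degrees $d_j$ are constant, and along which the points $\lambda_j^{(i)}$ and the unit vectors $\zeta_j^{(i)}(0,0)$ converge. By continuous dependence for (4) and induction on $j$, all members of the chains converge locally uniformly, with their derivatives. The limits are connected by dressing steps, of some degrees $d_j'$, and end in a soliton solution $\tilde s$.

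Fatou's lemma and (10) give

$$\sum_{j\le l}\nu_j(d_j-d_j')\ge0\qquad\text{for every }l\le k .$$

The weights $1/\nu_j$ are positive and nonincreasing, so summation by parts yields $\sum d_j'\le\sum d_j\le N$. Thus $\tilde s\in\mathcal S_N$.

For each $t$ we have $q^{(i)}(t)\to q(t)$ in $L^2$ and $s^{(i)}(t)\to\tilde s(t)$ weakly in $L^2$. Weak lower semicontinuity of the norm gives (2). ∎

## 7. Discussion and conclusions

Theorem 3 applies in particular to the integrable $F=1$ and $F=2$ condensates. It covers multiple eigenvalues, solitons with equal velocities and solitons of very different amplitudes. For $n=1$, equation (1) is the scalar NLS, and $\mathcal S_{2N}$ consists of its solutions with at most $N$ solitons.

The theorem also holds for the Manakov system $iy_t+y_{xx}+2|y|^2y=0$ with any number of components, with $\tilde s$ a Manakov solution. This system is the restriction of (1), for even $n$, to the subspace $\mathcal E=\{(y,iy)/\sqrt2\}$ [8]. Let $\Pi$ be the orthogonal projector onto $\mathbb Ce_1\oplus\mathcal E^*\oplus0$, where $\mathcal E^*$ is the complex conjugate subspace. Then $q$ takes values in $\mathcal E$ exactly when $Q$ commutes with $\Pi$.

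In that case $m$ commutes with $\Pi$ by uniqueness. Every vector used in Lemma 4 and Proposition 1 then lies in the range or in the kernel of $\Pi$, so all the dressing factors commute with $\Pi$. Hence the solution $s'$ in the proof of Theorem 2(a) takes values in $\mathcal E$. Using $s'$ in place of $s$ there, the proof of Theorem 3 goes through unchanged.

Several questions remain. Our estimates are in $L^2$ only, whereas the scalar theorem of [11] covers a full range of Sobolev spaces. We have not proved asymptotic stability, and we do not know whether $C_N$ can be taken independent of $N$. Finally, the reduction $K^{\rm a}$ has global solutions, but its projectors need not be Hermitian, so the stability of its solitons requires a different argument.

## References

1. V. S. Gerdjikov, On reductions of soliton solutions of multi-component NLS models and spinor Bose–Einstein condensates, arXiv:1001.0166.
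2. J. Ieda, T. Miyakawa, M. Wadati, *Phys. Rev. Lett.* **93**, 194102 (2004).
3. P. P. Kulish, E. K. Sklyanin, *Phys. Lett. A* **84**, 349–352 (1981).
4. A. P. Fordy, P. P. Kulish, *Commun. Math. Phys.* **89**, 427–443 (1983).
5. A. V. Mikhailov, *Physica D* **3**, 73–117 (1981).
6. V. E. Zakharov, A. V. Mikhailov, *Commun. Math. Phys.* **74**, 21–40 (1980).
7. V. S. Gerdjikov, D. J. Kaup, N. A. Kostov, T. I. Valchev, *J. Phys. A* **41**, 315213 (2008).
8. T. Tsuchida, Multisoliton solutions of the vector nonlinear Schrödinger equation (Kulish–Sklyanin model) and the vector mKdV equation, arXiv:1512.01840.
9. T. Mizumachi, D. Pelinovsky, Bäcklund transformation and $L^2$-stability of NLS solitons, arXiv:1011.5922.
10. A. Contreras, D. E. Pelinovsky, Stability of multi-solitons in the cubic NLS equation, arXiv:1307.2975.
11. H. Koch, D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352.
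12. L. Ling, H. Su, Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations, arXiv:2510.12129.
13. Y. Huang, L. Ling, H. Su, Asymptotic stability of multi-solitons for coupled nonlinear Schrödinger equations via the $\bar\partial$-method, arXiv:2609.16480.
14. R. Killip, M. Visan, Orbital stability of KdV multisolitons in $H^{-1}$, arXiv:2009.06746.
15. Y. Tsutsumi, *Funkcial. Ekvac.* **30**, 115–125 (1987); T. Cazenave, *Semilinear Schrödinger Equations*, AMS (2003).
16. E. A. Coddington, N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill (1955).
17. M. J. Ablowitz, Z. H. Musslimani, *Phys. Rev. Lett.* **110**, 064105 (2013).
18. C.-L. Terng, K. Uhlenbeck, *Comm. Pure Appl. Math.* **53**, 1–75 (2000).
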